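\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{mtheorem}{Theorem}[subsection]
\newtheorem{mcorollary}[mtheorem]{Corollary}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\td}{\widetilde{\partial}}

\begin{document}

\title{Cycle types of permutations of finite fields\\ with several bijective translates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bors and Wang showed that, for fixed $n$ and large $q$, every cyclotomic cycle type of bounded index whose cycles on $\F^*$ have length at least $\epsilon q$ belongs to a permutation $f$ of $\F$ such that $n$ given translates $f+c_j\id$ are also permutations. We remove both the cyclotomy and the length hypothesis. For $n\geq2$, a cycle type has this property for all choices of the $c_j$ if and only if it has exactly one fixed point and no $2$-cycles. For given $c_j$, we decide every cycle type whose cycles of length at least $3$ cover a positive proportion of the points. We can also prescribe the cycle types of all the translates, provided that each has at most $q/(\log q)^{B(n)}$ cycles. Finally, if $f$ must keep the cyclotomic index, then $\epsilon q$ can be lowered to $q^{1/2+\epsilon}$, and the exponent $1/2$ is optimal.
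\end{abstract}

\section{Introduction}

\subsection{Background and main results}

A permutation $f$ of the finite field $\F$ is a \emph{complete mapping} if $f+\id$ is a permutation, an \emph{orthomorphism} if $f-\id$ is a permutation, and a \emph{strong complete mapping} if it is both. More generally, let $\vec c=(c_1,\ldots,c_n)$ be a tuple of distinct nonzero elements of $\F$. We call a cycle type $\gamma$ of degree $q$ \emph{$\vec c$-realizable} if there is a permutation $f$ of $\F$ with cycle type $\CT(f)=\gamma$ such that $f+c_1\id,\ldots,f+c_n\id$ are permutations.

A \emph{first-order cyclotomic mapping of index $d$} fixes $0$ and acts as multiplication by a constant on each coset of the index $d$ subgroup of $\F^*$. We refer to the cycle types of the bijective ones as \emph{index $d$ cyclotomic types}. The main theorem of Bors and Wang \cite[Theorem 1.1.1]{BW} states that if $q$ is large in terms of $d$, $n$ and $\epsilon$, then every index $d$ cyclotomic type whose cycles on $\F^*$ have length at least $\epsilon q$ is $\vec c$-realizable for all $\vec c$. The number of cycle types covered is bounded independently of $q$.

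More is known for a single translate. Bors and Wang \cite{BW2} obtained further cycle types of complete mappings from coset-wise affine functions. M\"uyesser \cite{Mu}, building on his work with Pokrovskiy \cite{MP}, proved the conjecture of Friedlander, Gordon and Tannenbaum \cite{FGT} for large abelian groups. This gives orthomorphisms whose nontrivial cycles all have one prescribed length, and his method reaches some other cycle types too. For $\vec c=(1,-1)$ and prime $q$, the permutations in question are the toroidal queens configurations counted by Bowtell and Keevash \cite{BK}, who do not consider cycle types.

There are two evident obstructions. If $f-\id$ is bijective, then it has exactly one zero. If $f$ swaps $x$ and $y$, then $f+\id$ takes the same value at both. Accordingly, we call $\gamma$ \emph{$\vec c$-compatible} if
\begin{itemize}
\item $\gamma$ has exactly one fixed point in case some $c_j$ equals $-1$, and
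\item $\gamma$ has no $2$-cycles in case some $c_j$ equals $1$.
\end{itemize}
Our first result says that there are no other obstructions, unless $\gamma$ is close to the cycle type of an involution.

\begin{mtheorem}\label{T1}
Let $n$ be a positive integer and $\epsilon>0$. There is a $q_0=q_0(n,\epsilon)$ such that the following holds for all prime powers $q\geq q_0$ and all $\vec c$. Let $\gamma$ be a cycle type of degree $q$ whose cycles of length at least $3$ together cover at least $\epsilon q$ points. Then $\gamma$ is $\vec c$-realizable if and only if it is $\vec c$-compatible. If $\gamma$ has a fixed point, the realizing permutation can be chosen to fix $0$.
\end{mtheorem}

This determines exactly for which cycle types the conclusion of \cite[Theorem 1.1.1]{BW} holds. (Every permutation fixing $0$ is first-order cyclotomic of index $q-1$.)

\begin{mcorollary}\label{C1}
Let $d\geq1$ and $n\geq2$, and let $q$ be large enough in terms of $d$ and $n$.
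\begin{enumerate}
\item A cycle type of degree $q$ is $\vec c$-realizable for all $\vec c$ if and only if it has exactly one fixed point and no $2$-cycles.
\item For each $\vec c$, an index $d$ cyclotomic type is $\vec c$-realizable if and only if it is $\vec c$-compatible.
\end{enumerate}
\end{mcorollary}

Bors and Wang also considered the cycle types of $f$ and $f+\id$ together, in the case where both consist of a fixed point and a $(q-1)$-cycle \cite[Theorem 1.1.3]{BW}. Our second result controls any fixed number of translates.

\begin{mtheorem}\label{T2}
For every $n$ there are $B=B(n)$ and $q_1=q_1(n)$ such that the following holds for all prime powers $q\geq q_1$ and all $\vec c$. Let $\gamma_0,\ldots,\gamma_n$ be cycle types of degree $q$, each with exactly one fixed point and no $2$-cycles. Assume that each of $\gamma_1,\ldots,\gamma_n$ has at most $q/(\log q)^B$ cycles. Then there is a permutation $f$ of $\F$ with $f(0)=0$ and $\CT(f)=\gamma_0$ such that $f+c_j\id$ is a permutation of cycle type $\gamma_j$ for $j=1,\ldots,n$.
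\end{mtheorem}

The proof in \cite{BW} produces a mapping of the same index $d$, whereas Theorem \ref{T1} gives no bound on the index. Our last result shows how far one can go with index $d$.

\begin{mtheorem}\label{T3}
\begin{enumerate}
\item Let $q\equiv1\pmod d$ be large enough in terms of $d$, $n$ and $\epsilon>0$. Let $\gamma_0,\ldots,\gamma_n$ be index $d$ cyclotomic types, and let $L_j$ be the least length of a cycle of $\gamma_j$ on $\F^*$. If
\[
\prod_{j=0}^n\frac q{L_j}\leq q^{1/2-\epsilon},
\]
then for each $\vec c$ there is a first-order cyclotomic permutation $f$ of index $d$ with $\CT(f)=\gamma_0$ such that $f+c_j\id$ is a permutation of cycle type $\gamma_j$ for $j=1,\ldots,n$.
\item If $q$ is an odd square, then there is an index $2$ cyclotomic type, with cycle lengths $\sqrt q-1$ and $\sqrt q+1$ on $\F^*$, that belongs to no first-order cyclotomic complete mapping of index $2$.
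\end{enumerate}
\end{mtheorem}

Part (1) answers \cite[Question 7.2]{BW} affirmatively, for any number of translates. Taking $L_1=\cdots=L_n=q-1$ lowers the bound $\epsilon q$ of Bors and Wang to $q^{1/2+\epsilon}$ without changing the index. By part (2), the exponent $1/2$ cannot be improved.

\subsection{Overview of this paper}

Section \ref{S2} turns the problem into one about labelling a digraph. We then follow the absorption scheme of Delcourt and Postle \cite{DP}, in the form given by Keevash \cite{Ke}. We set aside a random reserve and an absorber for it, solve most of the problem approximately, and finish with the reserve and the absorber.

The absorber is built in Section \ref{S3}. The splitting and elimination steps in Lemma \ref{renew} are adapted from \cite{Ke}. The use of a sparse template to combine small absorbers goes back to Montgomery \cite{Mo}, and networks serve a similar purpose in \cite{MP}. The local decoders that bound multiplicities in \cite{Ke} are not available in large characteristic, and Lemma \ref{sparse} replaces them.

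Section \ref{S4} shows how to complete a suitable partial labelling. It includes a regularity boost in the spirit of Glock, K\"uhn, Lo and Osthus \cite{GKLO}. Theorem \ref{T1} is proved in Section \ref{S5}. For Theorem \ref{T2}, proved in Section \ref{S6}, we build switches that reconnect the cycles of one translate without affecting the cycle types of the others. Section \ref{S7} derives Theorem \ref{T3} and Corollary \ref{C1}, using the same theorem of Carlitz as \cite{BW}. Section \ref{S8} lists what remains open.

\subsection{Notation and terminology}

We put $c_0=0$ and $f_j=f+c_j\id$. In Sections \ref{S2}--\ref{S6}, we fix $n$ and $\epsilon$ and argue along a hypothetical sequence of counterexamples with $q\to\infty$, so we may pass to subsequences. \emph{Bounded} means $O(1)$, and \emph{almost all} means all but a proportion $o(1)$. We write $\tO(x)$ for $O(x(\log q)^C)$ with $C$ depending only on $n$. We identify sets with their indicator vectors and write $[v]$ for the basis vector of $v$. The \emph{size} of a vector is its $\ell^1$-norm.

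Besides the Chernoff bound and McDiarmid's bounded differences inequality \cite{McD}, we use three known results.

\begin{mtheorem}[Molloy and Reed {\cite[Theorem 2]{MR}}]\label{MR}
For each $k$ there is an $\eta>0$ such that for large $\Delta$, every hypergraph with $m$ edges, each of size at most $k$, degrees at most $\Delta$ and pair degrees at most $\Delta^{1/2}$ has a matching with at least $(1-\Delta^{-\eta})m/\Delta$ edges.
\end{mtheorem}

(To obtain this form, pad the edges with new vertices and take the largest class of the edge colouring from \cite{MR}.)

\begin{mtheorem}[Bene\v s \cite{Be}]\label{Benes}
A \emph{crossing} joins two incoming wires to two outgoing wires in either of the two possible ways. For $k\geq1$, there is a network of \emph{width} $2^k$, made of $2k-1$ consecutive layers of $2^{k-1}$ crossings, in which every bijection from the inputs to the outputs arises from some setting of the crossings.
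\end{mtheorem}

\begin{mtheorem}[Carlitz \cite{Ca}; see {\cite[Theorem 3.1]{BW}}]\label{Carlitz}
Fix $k$ and $\eta>0$. Let $P_1,\ldots,P_k$ be pairwise coprime polynomials of degree $1$ over $\F$, and let $e_1,\ldots,e_k$ divide $q-1$. The number of $x\in\F$ such that each $P_i(x)$ has multiplicative order $e_i$ is $q\prod_i\frac{\phi(e_i)}{q-1}+O(q^{1/2+\eta})$, where $\phi$ is Euler's function.
\end{mtheorem}

\section{Labellings, tiles and generic choices}\label{S2}

Let $\gamma$ be a $\vec c$-compatible cycle type as in Theorem \ref{T1}, and let $\Gamma$ be the disjoint union of directed cycles of type $\gamma$. An \emph{item} is a pair $(t,u)$ with \emph{type} $t\in\{*,0,1,\ldots,n\}$ and \emph{value} $u\in\F$. Items of type $*$ are called \emph{sockets}.

A \emph{labelling} assigns field elements to some nodes of $\Gamma$. A node with label $x$ \emph{uses} the item $(0,x)$. An arc from a node with label $x$ to a node with label $y$ uses the items $(j,y+c_jx)$ for $j=1,\ldots,n$. The labelling is \emph{proper} if no item is used twice. A proper labelling of all nodes defines, by $f(x)=y$, a permutation $f$ of type $\gamma$ for which all $f_j$ are permutations.

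If the $3$-cycles of $\Gamma$ cover at least $\epsilon q/2$ nodes, put $\theta=1$ and $M=\{1\}$, and let a \emph{site} be a walk $z_0z_1z_2z_3$ around a $3$-cycle, so that $z_3=z_0$. Otherwise, let a site be a path $z_0z_1z_2z_3$ in a cycle of length at least $4$. In this case choose $\theta$ such that
\[
1,\ \theta,\ 1+c_1\theta,\ \ldots,\ 1+c_n\theta
\]
are distinct and nonzero, and let $M$ be the set of these elements. In both cases we fix $\Omega(q)$ sites that are pairwise disjoint and not joined by arcs. We will only need $o(q)$ of them, so a \emph{spare} (unlabelled) site is always available.

To \emph{install} the socket $(*,a)$ is to give the nodes $z_0$ and $z_3$ of a spare site the labels $a$ and $\theta a$. This only uses items with values in $Ma$. The socket is \emph{open} as long as $z_1$ and $z_2$ are unlabelled.

A \emph{tile} is a vector $w=(x_0,x_1,x_2)\in\F^3$. Consider the $r=3n+3$ linear forms
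\[
x_0\ \ (\text{type }*),\qquad x_1,\ x_2\ \ (\text{type }0),\qquad x_1+c_jx_0,\ x_2+c_jx_1,\ \theta x_0+c_jx_2\ \ (\text{type }j\geq1).
\]
We call them \emph{roles} and denote their set by $\Lambda$. They are pairwise non-proportional. For each role $\lambda$, of type $t$ say, the tile $w$ \emph{contains} the item $(t,\lambda(w))$. If $(*,x_0)$ is open, then labelling its nodes $z_1,z_2$ with $x_1,x_2$ uses exactly the other items of $w$.

A list of nonzero values $u$ is \emph{separated} if the sets $Mu$ are pairwise disjoint. While we build our auxiliary structures, only $o(q)$ values occur. A separated list of new values is \emph{fresh} if its sets $Mu$ are also disjoint from $Mu'$ for each value $u'$ that occurred before. A non-constant affine function takes each value at a proportion $1/q$ of the points. This gives the following principle.
\begin{itemize}
\item[(G)] Boundedly many non-constant affine functions $\ell_i$, such that $m\ell_i\neq m'\ell_k$ for all $i\neq k$ and $m,m'\in M$, have fresh values at almost all points.
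\end{itemize}

A \emph{nondegenerate family} consists of at most $52n$ non-constant, pairwise non-proportional affine functions on an affine space over $\F$ of dimension at most $20$. Two affine functions are \emph{parallel} if their linear parts are proportional. A hyperplane that misses the origin spans the whole space, and so we have:
\begin{itemize}
\item[(H)] If $\ell_1,\ldots,\ell_k$ are pairwise non-proportional linear forms and $u\neq0$, then $\ell_2,\ldots,\ell_k$ are non-constant and pairwise non-proportional on the hyperplane $\ell_1=u$.
\end{itemize}
Boundedly many sets $V_t\subseteq\F$, of densities $\delta_t=\Omega(1)$, are \emph{quasirandom} if for all nondegenerate families $\ell_1,\ldots,\ell_k$ and all indices $t_1,\ldots,t_k$, the proportion of points with $\ell_i\in V_{t_i}$ for all $i$ is $\prod_i\delta_{t_i}+o(1)$, uniformly.

\begin{lemma}\label{random}
\begin{enumerate}
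\item Colour the sets $\{u,-u\}\subseteq\F$ independently according to a fixed finite distribution. With probability $1-o(1)$, any boundedly many sets of density $\Omega(1)$ are quasirandom if each differs in $o(q)$ elements from a nonzero multiple of a union of colour classes.
\item Let $\rho$ be a fixed negative power of $\log q$. There is a set $X$ of $O(\rho q)$ items with separated values that has the following properties. The types $*,0,1,\ldots,n$ occur in $X$ in the ratio $1:2:3:\cdots:3$. For each nondegenerate family $\ell_1,\ldots,\ell_k$ and all types $t_i$, the proportion of points with $(t_i,\ell_i)\in X$ for all $i$ is at least $\rho^k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Rescaling the functions preserves nondegeneracy, and changing $o(q)$ elements changes the proportion by $o(1)$. So it suffices to treat the colour classes. Outside a proportion $O(1/q)$ of the points, the sets $\{\pm\ell_i\}$ are distinct, so the expected proportion is as required. Changing one colour changes the proportion by $O(1/q)$. Now apply McDiarmid's inequality and a union bound over the $q^{O(1)}$ families.

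(2) Independently give each $u\in\F^*$ at most one type, each type having probability $\rho$. Put $(t,u)$ in $X$ if $u$ has type $t$ and no other element of $uMM^{-1}$ has a type. Outside a proportion $O(1/q)$ of the points, the values $\ell_i$ are separated, so the expected proportion is $(1-o(1))\rho^k$. Conclude as in (1). Finally, add $O(\rho q)$ fresh items to obtain the ratio.
\end{proof}

\section{An absorber}\label{S3}

We fix $\rho=(\log q)^{-K}$ and $X$ as in Lemma \ref{random}(2). Here $K=K(n)\geq1$ is so large that all quantities of the form $\tO(\rho q)$ below are $o(q)$.

A \emph{chain} is a formal integer combination of tiles. A \emph{marked item} is a pair $(\lambda,u)\in\Lambda\times\F$. For a tile $w$, put $\td w=\sum_\lambda[\lambda,\lambda(w)]$, and let $\partial w$ be obtained by replacing each role with its type. Extend both maps linearly. A set of items is \emph{feasible} if it equals $\partial\Phi$ for a chain $\Phi$, and \emph{tileable} if $\Phi$ can be taken nonnegative. The goal of this section is the following result.

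\begin{proposition}\label{absorber}
There is a set $A$ of $\tO(\rho q)$ items, disjoint from $X$, such that the values of $X\cup A$ are separated and $Z\cup A$ is tileable for each feasible $Z\subseteq X$. In particular, $A$ is tileable.
\end{proposition}

We first check that feasibility will be automatic when we need it.

\begin{lemma}\label{feasible}
Suppose that in a proper labelling, all unlabelled nodes belong to the sites of open sockets. Then the set $Y$ consisting of the open sockets and the unused items of types $0,\ldots,n$ is feasible.
\end{lemma}

\begin{proof}
Put $U(x,y)=[0,x]+\sum_{j\geq1}[j,y+c_jx]$, and extend $U$ linearly to integer combinations of pairs. Let $\Theta_0$ be the sum of the pairs $(x,\kappa x)$ for $x\in\F$, where $\kappa\notin\{0,-c_1,\ldots,-c_n\}$. Then $U(\Theta_0)$ is the set of all items of types $0,\ldots,n$. Give all unlabelled nodes the label $0$, and let $\Theta_1$ be the sum of the label pairs of the $q$ arcs of $\Gamma$. For $\Theta=\Theta_0-\Theta_1$ we have
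\[
U(\Theta)=Y-\sum_{(*,a)\text{ open}}\partial(a,0,0).
\]
On the other hand,
\[
\partial(0,x,y)-\partial(0,x,0)=U(x,y)+U(y,0)-U(x,0)-U(0,0).
\]
Sum this identity with weights $\Theta(x,y)$. The total weight is $0$, and each field element has the same weight as a first coordinate as it has as a second coordinate. So the right-hand sides add up to $U(\Theta)$.
\end{proof}

We use two kinds of relations. For a tile $w$ and vectors $t_\lambda\in\ker\lambda$, the \emph{cube}
\[
Q=\sum_{J\subseteq\Lambda}(-1)^{|J|}\Big[w+\sum_{\lambda\in J}t_\lambda\Big]
\]
satisfies $\td Q=0$. Indeed, for $\mu\notin J$, the tiles indexed by $J$ and $J\cup\{\mu\}$ have opposite signs and the same value in the role $\mu$. We call it the value of $Q$ at $(\mu,J)$.

A \emph{difference} is an element $z=[u]\prod_{i=1}^{r-1}([0]-[u_i])$ of the integral group ring of $(\F,+)$. For a role $\lambda$, let $(\lambda,z)$ be the corresponding combination of marked items. Then
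\begin{equation}\label{diff}
(\lambda,z)=\td\Phi\quad\text{for a chain $\Phi$ of size at most }2^{r-1}.
\end{equation}
To see this, index the $u_i$ by the roles $\mu\neq\lambda$. Choose $w$ with $\lambda(w)=u$ and $t_\mu\in\ker\mu$ with $\lambda(t_\mu)=u_\mu$, and take $\Phi=[w]\prod_{\mu\neq\lambda}([0]-[t_\mu])$.

\begin{lemma}\label{real}
The kernel of $\partial$ over $\mathbb R$ is spanned by chains of size at most $2^r$. Moreover, each feasible set $Z$ equals $\partial\Psi$ for a real combination $\Psi$ of tiles of size at most $2|Z|$.
\end{lemma}

\begin{proof}
Let $g:\F^3\to\mathbb R$ be orthogonal to all chains of size at most $2^r$ in $\ker\partial$. Since $g$ is orthogonal to all cubes, each additive character $\chi$ in its Fourier expansion satisfies $\prod_\lambda(1-\chi(t_\lambda))=0$ for all choices of $t_\lambda\in\ker\lambda$. So $\chi$ is trivial on some $\ker\lambda$, and hence $g=\sum_\lambda g_\lambda\circ\lambda$ with real functions $g_\lambda$. If $\lambda$ and $\mu$ have the same type, then \eqref{diff} shows that $g_\lambda-g_\mu$ is orthogonal to all differences. By the same Fourier argument, it is constant. Moving the constants into the function of the unique role of type $*$, we may assume that $g_\lambda$ depends only on the type of $\lambda$. Thus $g$ is orthogonal to $\ker\partial$, which proves the first claim.

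Let $r_t$ be the number of roles of type $t$, and put $k=|Z|/r$. Being feasible, $Z$ has $r_tk$ items of type $t$. Writing $t(\lambda)$ for the type of $\lambda$, put
\[
\Psi(w)=q^{-2}\sum_\lambda\frac{1_Z(t(\lambda),\lambda(w))}{r_{t(\lambda)}}-(r-1)kq^{-3}.
\]
The sum of $\Psi$ over the plane $\mu=u$ is $1_Z(t(\mu),u)/r_{t(\mu)}$. So $\partial\Psi=Z$, and $\Psi$ has size at most $(2r-1)k$.
\end{proof}

\begin{lemma}\label{sparse}
There is a list of $\tO(|X|)$ signed tiles such that each feasible $Z\subseteq X$ is the image under $\partial$ of the sum of a sublist.
\end{lemma}

\begin{proof}
We first reduce to $\tO(1)$ coordinates. Multiplying a basis of $\F$ over its prime field by powers of $2$, we obtain $O(\log q)$ elements $g_i$ such that every $u\in\F$ is a subset sum $\sum_{i\in I}g_i$. Put $e_J=\prod_{i\in J}([0]-[g_i])$. Then $[u]=\sum_{J\subseteq I}(-1)^{|J|}e_J$. Grouping the large sets $J$ by their first $r-1$ elements gives
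\[
[u]=\sum_{\substack{J\subseteq I\\|J|<r-1}}(-1)^{|J|}e_J+(-1)^{r-1}\sum_{\substack{J\subseteq I\\|J|=r-1}}e_J\Big[\sum_{i\in I,\ i>\max J}g_i\Big].
\]
The second sum consists of $\tO(1)$ differences. By \eqref{diff}, each item $v$ therefore has a chain $h(v)$ such that $h(v)$ and $\pi(v):=[v]-\partial h(v)$ have size $\tO(1)$, and all $\pi(v)$ are supported on one set of $\tO(1)$ items. Extend $h$ and $\pi$ linearly.

Let $D$ be a maximal set of tiles such that the vectors $\pi\partial w$, for $w\in D$, have pairwise distinct subset sums. Counting the possible sums gives $2^{|D|}\leq q^{\tO(1)}$, so $|D|=\tO(1)$. By maximality, each tile $w$ has a chain $\sigma(w)\in\{-1,0,1\}^D$ with $\pi\partial\sigma(w)=\pi\partial w$. Extend $\sigma$ linearly.

Now let $Z=\partial\Phi\subseteq X$ be feasible, and take $\Psi$ from Lemma \ref{real}. By that lemma, and since $\mathbb R^D$ has dimension $|D|$, we can write $\sigma(\Phi-\Psi)=\sum_{i\leq|D|}a_i\sigma(N_i)$ with real $a_i$ and chains $N_i\in\ker\partial$ of size at most $2^r$. Consider
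\[
\Phi'=\sigma(\Phi)-\sum_i\lfloor a_i\rfloor\sigma(N_i)=\sigma(\Psi)+\sum_i(a_i-\lfloor a_i\rfloor)\sigma(N_i).
\]
The first expression shows that $\Phi'$ is integral and $\pi\partial\Phi'=\pi(Z)$. The second shows that its coefficients have absolute value at most $m:=2|X|+2^r|D|$. From $\pi(Z-\partial\Phi')=0$ we get
\[
Z=\partial\big(h(Z)+\Phi'-h\partial\Phi'\big).
\]
So it suffices to list the terms of $h(v)$ for $v\in X$, together with $m$ copies of the terms of both $[w]-h\partial w$ and its negative for each $w\in D$.
\end{proof}

Next we turn bounded chains into tilings. A \emph{cube at $w$} is a cube with given $w$. Its \emph{new values} are those at $(\mu,J)$ with $J\neq\emptyset$. If $\lambda_0(w)=\lambda_0(w')$, a \emph{cube at $w,w'$} also has $t_{\lambda_0}=w'-w$. Its new values are those with $J\not\subseteq\{\lambda_0\}$.

\begin{lemma}\label{cube}
In both cases, the new values are nonzero for almost all choices of the remaining $t_\lambda$. They are almost always fresh if, in the first case, all values of $w$ are nonzero, or, in the second case, the $2r-1$ values of $w$ and $w'$ are separated.
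\end{lemma}

\begin{proof}
The value at $(\mu,J)$ is an affine function that depends on exactly those of the remaining $t_\lambda$ with $\lambda\in J$. So the new values are non-constant, and two of them can be proportional only if they depend on the same $t_\lambda$. In the first case, two different roles would then be proportional on a plane $\lambda=\lambda(w)$, contrary to (H). In the second case, an identity $m\ell=m'\ell'$ with $m,m'\in M$ contradicts separation once the remaining $t_\lambda$ are set to $0$. Now apply (G).
\end{proof}

\begin{lemma}\label{renew}
Let $P$ be a set of items with nonzero values such that $P=\partial\Phi$ for a chain of bounded size. Then there is a bounded set $R$ of items with fresh values such that $R$ and $P\cup R$ are both tileable.
\end{lemma}

\begin{proof}
Mark each item of $P$ with a role of its type, obtaining $\widetilde P$. Then $\td\Phi-\widetilde P$ is a bounded sum of terms $[\lambda,u]-[\mu,u]$ with $\lambda,\mu$ of the same type. For each term, use (G) to choose a difference $z$ that consists of $[u]$ and fresh values, and subtract from $\Phi$ a bounded chain with image $(\lambda,z)-(\mu,z)$. We now have
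\[
g:=\td\Phi=\widetilde P+\sum_{u'}\big([\lambda_{u'},u']-[\mu_{u'},u']\big),
\]
where the $u'$ are fresh and $\lambda_{u'},\mu_{u'}$ are distinct roles of the same type. View $\Phi$ as a list of signed tiles, and call its marked items \emph{old}. The following two steps preserve $\td\Phi$.

\emph{Splitting.} Replace each $\pm[w]$ by $\pm([w]-Q)$, where $Q$ is a cube at $w$. Each old item of $w$ now sits in its own tile $w+t_\lambda$, with the same sign, and the other values of that tile are new.

\emph{Elimination.} For each old marked item $v$, pair off as many positive tiles $w$ and negative tiles $w'$ containing it as possible. Replace $[w]-[w']$ by $[w]-[w']-Q$, where $Q$ is a cube at $w,w'$. This deletes two occurrences of $v$. The other marked items of $w$ and $w'$ each occur once in the replacement, with their former signs.

After these steps, $v$ occurs exactly $|g(v)|$ times, and each new value occurs once with each sign, in the same role. Carry out the steps once with nonzero new values. Since no item in the support of $g$ has value $0$, all values of all tiles are then nonzero. By Lemma \ref{cube}, we can carry them out a second time with fresh new values.

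The positive and negative parts of the resulting list satisfy $\td\Phi^\pm=g^\pm+R'$, where $g^\pm$ are the positive and negative parts of $g$, and $R'$ is a set of marked items with fresh values. So $R=\partial\Phi^-$ is a set with fresh values, and $\partial\Phi^+=P\cup R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{absorber}]
Write $g\sim g'$ if $g-g'=\partial\Phi$ for a chain of bounded size. A \emph{token} for $\pm[v]$ is a set $S$ of items with $S\sim\pm[v]$.

Every item $v$ has tokens of both signs with fresh values. Indeed, by \eqref{diff} and (G), $\pm[v]$ is equivalent to a signed sum of fresh items. Each negative term $-[v']$ is equivalent to the set of the other $r-1$ items of a tile containing $v'$, and these can be chosen fresh by (H) and (G).

Let $(\varepsilon_i[w_i])_i$ be the list from Lemma \ref{sparse}. For each $i$ and each of the $r$ items $v$ of $w_i$, counted with multiplicity, choose a fresh token for $-\varepsilon_i[v]$ and call it a \emph{terminal at $v$}. For $v\in X$, we also regard $\{v\}$ as a positive terminal at $v$. If $v$ has $k\geq1$ terminals, take a Bene\v s network of width between $k$ and $2k$. Assign distinct inputs to the positive terminals and distinct outputs to the negative ones. For each wire $e$, choose fresh tokens $e^+$ and $e^-$ for $[v]$ and $-[v]$. We call the following sets \emph{blocks}:
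\begin{itemize}
\item for each $i$, the union of the $r$ terminals chosen for $w_i$;
\item $e^-\cup e^+$ for each wire $e$;
\item $e_1^+\cup e_2^-$ whenever $e_1$ enters and $e_2$ leaves the same crossing;
\item the union of a positive terminal with $e^-$, where $e$ is its input, and the union of a negative terminal with $e^+$, where $e$ is its output.
\end{itemize}
Each block $P$ satisfies $P\sim0$. Choose a set $R_P$ for it by Lemma \ref{renew}. Let $A$ be the union of all fresh tokens and all $R_P$. Then $|A|=\tO(|X|)$.

Let $Z=\sum_{i\in I}\varepsilon_i\partial w_i\subseteq X$. Call a terminal \emph{active} if it was chosen for some $i\in I$ or equals $\{v\}$ with $v\in Z$. At each $v$, there are equally many active terminals of both signs, so the network joins the positive ones to the negative ones by disjoint routes. Blocks of the last two kinds cover the active terminals and the tokens along these routes. Blocks of the first two kinds cover all remaining fresh tokens. So $Z$ together with the fresh tokens is a disjoint union of blocks. Tile $P\cup R_P$ for these blocks, and $R_P$ for all others.
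\end{proof}

\section{Completing a partial labelling}\label{S4}

An item of type $0,\ldots,n$ is \emph{free} if it is unused and not in $X\cup A$. Let $V_j$ be the set of values of the free items of type $j$.

\begin{definition}
A proper labelling is \emph{prepared} if the following hold.
\begin{enumerate}
\item[(P1)] The open sockets are exactly the sockets in $X\cup A$. No item of $X\cup A$ is used, and the items $(0,0),\ldots,(n,0)$ are used.
\item[(P2)] The unlabelled nodes outside the sites of open sockets form \emph{gaps}. A gap is a path of $k$ nodes, preceded and followed by nodes with nonzero labels $a$ and $b$, where either $3\leq k\leq6$, or $k=2$ and $a=b$.
\item[(P3)] If $V_-$ and $V_+$ are the sets of these labels $a$ and $b$ respectively, then the sets $V_-,V_+,V_0,\ldots,V_n$ are quasirandom.
\end{enumerate}
\end{definition}

Each of $a$ and $b$ determines its gap. The types occur in $X\cup A$ in the same ratio as in a tile. Hence $|V_0|$ is the number of nodes in gaps, and for $j\geq1$, $|V_j|=|V_0|+|V_-|$ is the number of arcs that meet gaps. Put $T=\lceil\rho^{-14n}\rceil$.

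\begin{proposition}\label{complete}
A prepared labelling extends to a proper labelling of all nodes. Moreover, given bijections $\tau_j:V_j\to V_0\cup V_-$ for $j=1,\ldots,n$, we can choose the extension and divide the newly labelled arcs into \emph{early} and \emph{late} ones so that for each $j\geq1$:
\begin{enumerate}
\item If $x$ labels the tail of an early arc, then $x\in V_0\cup V_-$ and $f_j(x)\in V_j$. There is no sequence $y_1,\ldots,y_T$ of such labels, distinct or not, with $y_{i+1}=\tau_j(f_j(y_i))$ for $i<T$.
\item If $x$ labels the tail of a late arc, then $X\cup A$ contains $(0,x)$, $(*,x)$ or $(j,f_j(x))$.
\end{enumerate}
\end{proposition}

Statements (1) and (2) are needed only for Theorem \ref{T2}. For $\varphi:\F\to\mathbb R$, write $\|\varphi\|^2=q^{-1}\sum_u\varphi(u)^2$.

\begin{lemma}\label{cov}
Let $\ell_1,\ldots,\ell_m$ be a nondegenerate family in dimension at most $6$, with $m\leq13n$ and $\ell_1,\ell_2$ not parallel. Let $\nu$ be the uniform distribution on the points with $\ell_i\in V_{t_i}$ for all $i$. Then
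\[
\Cov_\nu(\varphi(\ell_1),\psi(\ell_2))=o(\|\varphi\|\,\|\psi\|)
\]
uniformly in $\varphi,\psi$. This remains true if the density of $\nu$ with respect to the uniform distribution on all points is changed by $o(1)$ in $L^2$.
\end{lemma}

\begin{proof}
Choose affine coordinates $(y,y',z)$ with $y=\ell_1$ and $y'=\ell_2$. Let $H$ be the indicator of the conditions on those $\ell_i$ that are parallel to neither, and let $\delta$ be the product of the corresponding densities. The joint density of $(y,y')$ has the form
\[
C\,1_{U}(y)1_{U'}(y')\big(\delta+G(y,y')\big),\qquad G=\E_z(H-\delta),\quad C=O(1).
\]
The fourth power of the operator norm of the kernel $G$ is at most
\[
\E\prod_{h,i\in\{1,2\}}\big(H(y_h,y'_i,z_{hi})-\delta\big).
\]
Each function in $H$ involves $z$, or else both $y$ and $y'$. Hence the four copies together form a nondegenerate family. Expanding the product and using quasirandomness shows that the expectation is $o(1)$. Therefore
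\[
\E_\nu\varphi(y)\psi(y')=C\delta\,\E(\varphi1_U)\,\E(\psi1_{U'})+o(\|\varphi\|\,\|\psi\|).
\]
Applying this also with $\varphi$, $\psi$ or both replaced by $1$ gives the claim. The last sentence follows from the Cauchy--Schwarz inequality.
\end{proof}

Labelling a gap $s$ with $x_1,\ldots,x_k$ uses the items $(0,x_i)$ for $1\leq i\leq k$ and $(j,x_{i+1}+c_jx_i)$ for $0\leq i\leq k$ and $j\geq1$, where $x_0=a$ and $x_{k+1}=b$. Since $a,b\neq0$, their values form a nondegenerate family of at most $13n$ functions on $\F^k$. The only parallel classes with more than one member are that of $x_1$, consisting of the $x_1+c_ja$ for $j\geq0$, and that of $x_k$.

A \emph{filling} of $s$ is a point of $\F^k$ at which these items are distinct and free. Let $\mathcal H$ be the hypergraph whose vertices are the gaps and the free items, with one edge for each filling, consisting of the gap and the items. Given edge weights, the \emph{load} of a vertex or of a pair of vertices is the total weight of the edges containing it.

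\begin{lemma}\label{boost}
There are nonnegative weights on $\mathcal H$ such that all vertices have load exactly $1$ and all pairs have load $O(1/q)$.
\end{lemma}

\begin{proof}
Start with the uniform distribution $\nu_s$ on the fillings of each gap $s$. By (P3), there are $\Omega(q^k)$ fillings. So one of the functions takes a given value with probability $O(1/q)$, and two non-parallel ones take given values with probability $O(1/q^2)$. The values of two parallel functions determine $a$ or $b$, and hence the gap. Thus all pair loads are $O(1/q)$.

\emph{Step 1: each free item $v=(t,u)$ has load $p(v)=1+o(1)$.} Fix $k$ and one of the functions $\ell$ of type $t$. We claim that for all but $O(1)$ gaps, the functions not parallel to $\ell$ form a nondegenerate family on the hyperplane $\ell=u$.

Otherwise, two of them satisfy $\ell'-\kappa\ell''=\kappa'(\ell-u)$ with $\kappa,\kappa'\neq0$. The three linear parts are then dependent and pairwise non-proportional. So they determine $\kappa$ and $\kappa'$, and they involve only two consecutive variables. By (P2), comparing constant terms shows that a fixed multiple of $a$, or of $b$, equals $\kappa'u\neq0$. This determines the gap and proves the claim.

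For all other gaps, (P3) gives
\begin{equation}\label{marg}
\nu_s(\ell=u)=\frac{1+o(1)}{|V_t|}\prod_{\ell'}\frac{1[\ell'\in V_{t'}]}{\delta_{t'}},
\end{equation}
where $\ell'$ runs over the other functions parallel to $\ell$, evaluated on $\ell=u$, and $t'$ is the type of $\ell'$. If $\ell$ is parallel to $x_1$, the product has average $1+o(1)$ over $a\in V_-$. This follows from (P3) and from (H), applied to the forms $a$ and $x_1+c_ja$ in the variables $a,x_1$. The class of $x_k$ is treated likewise with $b\in V_+$. The gaps have $|V_t|$ functions of type $t$ in total, so $p(v)=1+o(1)$.

\emph{Step 2: a variance bound.} Let $W$ be the space of real functions $\xi$ on the free items that sum to $0$ on each type. Write $\xi_j(u)=\xi(j,u)$, extended by zero, and $\|\xi\|^2=\sum_j\|\xi_j\|^2$. Let $\xi(e)$ be the sum of $\xi$ over the items of a filling $e$. We claim that
\begin{equation}\label{var}
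\sum_s\Var_{\nu_s}\xi(e)=\Omega(q\|\xi\|^2)\qquad\text{for }\xi\in W.
\end{equation}
By Lemma \ref{cov}, different parallel classes have covariance $o(\|\xi\|^2)$. Keeping only the class of $x_1$, we obtain
\[
\Var_{\nu_s}\xi(e)\geq\E_{\nu_s}\Big(\beta(a)+\sum_{j=0}^n\xi_j(x_1+c_ja)\Big)^2-o(\|\xi\|^2),
\]
where $-\beta(a)=O(\|\xi\|)$ is the mean of the inner sum.

Now choose $s$ uniformly at random. By \eqref{marg}, the density of $(a,x_1)$ is within $o(1)$ in $L^2$ of the uniform density on the set where $a\in V_-$ and $x_1+c_ja\in V_j$ for all $j$. By Lemma \ref{cov}, the $n+2$ summands in the bracket have pairwise covariances $o(\|\xi\|^2)$. By Step 1, $x_1+c_ja$ takes each value in $V_j$ with probability $(1+o(1))/|V_j|$, so $\xi_j(x_1+c_ja)$ has variance at least $(1-o(1))\|\xi_j\|^2$. Since there are $\Omega(q)$ gaps, \eqref{var} follows.

\emph{Step 3: correction.} Define a matrix indexed by the free items by
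\[
N_{vv'}=\sum_s\Cov_{\nu_s}(1_{v\in e},1_{v'\in e})=p(v)1[v=v']+O(1/q).
\]
All fillings of a gap have equally many items of a given type, so $N$ maps $W$ into $W$. Also $1-p\in W$. By \eqref{var}, the eigenvalues of $N$ on $W$ are $\Omega(1)$. So there is a $\xi\in W$ with $N\xi=1-p$ and $\|\xi\|=o(1)$. Row $v$ of this equation reads $p(v)\xi(v)=1-p(v)+O(\|\xi\|)$, whence $\max_v|\xi(v)|=o(1)$. Give the filling $e$ of $s$ the weight
\[
\nu_s(e)\big(1+\xi(e)-\E_{\nu_s}\xi\big)=(1+o(1))\nu_s(e).
\]
Then gaps have load $1$, and $v$ has load $p(v)+(N\xi)(v)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{complete}]
Take the weights from Lemma \ref{boost}. For each $j\geq1$ and $x\in V_0\cup V_-$, choose a \emph{level} $\kappa_j(x)\in\mathbb Z/T\mathbb Z$ independently and uniformly at random. We say that this level is \emph{attached} to two vertices of $\mathcal H$. One is the item $(j,\tau_j^{-1}(x))$. The other is the item $(0,x)$ if $x\in V_0$, and the gap with $a=x$ if $x\in V_-$. Delete all edges that contain both vertices of some level. This loses total weight $O(1)$.

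Keep a remaining filling only if
\[
\kappa_j\big(\tau_j(x_{i+1}+c_jx_i)\big)=\kappa_j(x_i)+1\qquad(0\leq i\leq k,\ 1\leq j\leq n),
\]
and in that case multiply its weight by $T^{n(k+1)}$. These conditions involve disjoint pairs of levels. So they hold with probability $T^{-n(k+1)}$, even if we condition on the levels attached to one vertex $v$. Each other level influences the load of $v$ by $O(T^{7n}/q)$. By McDiarmid's inequality, we can fix the levels so that this operation changes each vertex load by at most $q^{-1/4}$. The total weight is then at least $|V_-|-O(q^{3/4})$, and the pair loads are at most $q^{-1/2}$.

Select each edge independently with probability $q^{1/2}$ times its weight. By the Chernoff bound, we may assume that the degrees are at most $q^{1/2}+q^{1/3}$, the pair degrees are at most $q^{1/4}$, and there are at least $q^{1/2}(|V_-|-O(q^{3/4}))$ edges. By Theorem \ref{MR}, some matching fills all but $q^{1-\Omega(1)}$ gaps. For each $j$, choose a least frequent value of $\kappa_j$, and discard the fillings in which one of $x_0,\ldots,x_k$ has that level. Apply the remaining fillings and call their arcs early. Then (1) holds, because $\kappa_j(y_1),\ldots,\kappa_j(y_T)$ would exhaust $\mathbb Z/T\mathbb Z$.

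There remain $O(q/T)$ gaps and $O(q/T)$ free items, which we treat one at a time. Label each remaining gap so that it uses distinct, so far unused items of $X$. For each remaining free item, choose a tile containing it whose other items are distinct, so far unused items of $X$, and fill the socket of that tile with it. By Lemma \ref{random}(2) and (H), at each step a proportion at least $\rho^{13n}/2$ of the candidates has the required items in $X$. Repetitions and earlier choices exclude only a proportion $O(1/T)$. So all steps can be carried out.

The open sockets and unused items now form a set $Z\cup A$ with $Z\subseteq X$. It is feasible by Lemma \ref{feasible}. Since $A$ is feasible, so is $Z$. By Proposition \ref{absorber}, $Z\cup A$ is tileable, and the tiles fill all open sockets.

Call the arcs labelled in the last two paragraphs late. Each gap labelling or tile used there has at most one item outside $X\cup A$, and the gap labellings have none. This gives (2).
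\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

\begin{lemma}\label{prepare}
Suppose that a proper labelling satisfies (P1) and has $o(q)$ labelled nodes, none of them on a $2$-cycle. Suppose also that the node with label $0$ has no unlabelled neighbour. Then the labelling extends to a prepared one.
\end{lemma}

\begin{proof}
We leave the open sockets alone throughout. First we label, one node at a time, the maximal unlabelled paths with one or two nodes in the partly labelled cycles. Giving a node the label $z$ uses $(0,z)$, the items $(j,z+c_ja)$ if its predecessor has a label $a$, and the items $(j,b+c_jz)$ if its successor has a label $b$. Here $a$ and $b$ are distinct and nonzero. So for almost all $z$, these items are distinct, their values have not occurred before, and only $(0,z)$ has value $z$.

In each unlabelled $3$-cycle, choose one node as an \emph{anchor}. Every integer greater than $3$ is a sum of numbers from $\{4,5,6,7\}$. So we can choose anchors in the longer unlabelled cycles and in the remaining unlabelled paths that cut them into paths of $3$ to $6$ nodes. Labelling an anchor uses just one item.

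Passing to a subsequence, let the numbers of unlabelled fixed points, nodes on $2$-cycles, anchors and future gap nodes be $(\alpha_i+o(1))q$ for $i=1,2,3,4$ respectively. Then $\sum\alpha_i=1$, and the hypothesis on $\gamma$ gives $\alpha_3,\alpha_4>0$. Take a colouring as in Lemma \ref{random}(1) with these probabilities and with classes $Y_1,\ldots,Y_4$. Put $s_j=1+c_j$ if $c_j\neq-1$, and $s_j=1$ otherwise. Give the item $(j,u)$ the colour of $u/s_j$.

\emph{Fixed points.} If an unlabelled fixed point exists, we will have no $c_j$ equal to $-1$ (see the end of this proof). A fixed point with label $u$ then uses the items $(j,s_ju)$. So all but $o(q)$ fixed points can be labelled using free items of colour $1$.

\emph{$2$-cycles.} If these exist, no $c_j$ equals $1$. A $2$-cycle with labels $x,y$ uses items whose values, divided by $s_j$, are
\[
(y+c_jx)/s_j\quad\text{and}\quad(x+c_jy)/s_j\qquad(0\leq j\leq n).
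\]
If $c_ic_j=1$ with $i\neq j$, the pairs for $i$ and $j$ coincide, and we drop one of the two types. If $c_j=-1$, the pair is $\pm(y-x)$. In that case we keep only the form $y-x$ and treat $(j,u)$ and $(j,-u)$ as one vertex. The remaining forms, $m$ in number say, are pairwise non-proportional.

Suppose that $\alpha_2>0$. Form the hypergraph of the pairs $\{x,y\}$ whose items are distinct, of colour $2$ and of nonzero value. By quasirandomness and (H), it has $(\alpha_2^m+o(1))q^2/2$ edges, degrees at most $(\alpha_2^{m-1}+o(1))q$, and bounded pair degrees. Theorem \ref{MR} gives a matching with $(\alpha_2-o(1))q/2$ edges. Only $o(q)$ of them involve an item that is not free. So all but $o(q)$ of the $2$-cycles can be labelled using items of colour $2$. If $\alpha_2=0$, this is trivial.

\emph{The remaining nodes.} Label all but $o(q)$ anchors using free items of colour $3$. Label the $o(q)$ remaining fixed points, $2$-cycles and anchors greedily using items of colour $4$. This is possible because at each step a proportion $\Omega(1)$ of the candidates has all its items of colour $4$, and only $o(q)$ items of that colour are not free.

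Now (P1) and (P2) hold. By counting, all but $o(q)$ items of colours $1$ and $2$ are used. Up to $o(q)$ elements, we therefore have $V_-=V_+=Y_3$, $V_0=Y_4$, and $V_j=s_j(Y_3\cup Y_4)$ for $j\geq1$. So (P3) follows from Lemma \ref{random}(1).

It remains to justify the claim about fixed points. If $c_j=-1$, then the item $(j,0)$, which is used by (P1), can only be used by a loop. So the unique fixed point of $\gamma$ is already labelled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We saw in the introduction that compatibility is necessary. Conversely, let $\gamma$ be compatible. Install all sockets of $X\cup A$. By separation, this labelling is proper and uses no item of $X\cup A$.

If $\gamma$ has a fixed point, label one with $0$. This uses $(0,0),\ldots,(n,0)$. Otherwise, no $c_j$ equals $-1$. We then label the nodes $z_0,z_1,z_2$ of a spare site with $x,0,y$. For each $j\geq1$, we label the nodes $z_1,z_2$ of another spare site with $u_j,-c_ju_j$. For almost all $x,y,u_1,\ldots,u_n$, the labelling stays proper, avoids $X\cup A$, and uses all items $(j,0)$.

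In both cases, Lemma \ref{prepare} and Proposition \ref{complete} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}

Take $\gamma=\gamma_0$ and $\epsilon=1/2$, and choose $B$ such that $(\log q)^{-B}\leq\rho/T^2$. As before, install the sockets of $X\cup A$ and label the fixed point with $0$. For $j\geq1$, the \emph{$j$-graph} of a labelling is the digraph on $\F^*$ with an arc $x\to f_j(x)$ wherever $f$ is already defined. We will build a Bene\v s network into each $j$-graph, complete the labelling, and then set the networks.

\paragraph{Links.} Let $u,u'\neq0$ be such that $(0,u)$ and $(j,u')$ are free, and let $k\geq3$. A \emph{$j$-link of length $k$} is a path $u=y_0\to y_1\to\cdots\to y_k=u'$ in the $j$-graph, where $u=u'$ is allowed. We create it by labelling, for each $h<k$, the nodes $z_1,z_2$ of a spare site with $y_h$ and $y_{h+1}-c_jy_h$. This uses the items $(0,y_h)$ and
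\[
\big(i,\ y_{h+1}+(c_i-c_j)y_h\big)\qquad(0\leq i\leq n,\ 0\leq h<k).
\]
Apart from $u'$, the displayed values are pairwise distinct, non-constant functions of $y_1,\ldots,y_{k-1}$. Choose these variables in turn, the last two together. We can thereby make the values distinct from each other and from all values that occurred before.

\paragraph{Switches.} A \emph{switch} is a bounded set of items with fresh values, together with two tilings of it, its \emph{states}. We install its sockets and fill them according to one state. Changing the state later keeps the labelling proper, so it does not affect $\CT(f)$.

\begin{lemma}\label{switch}
For each $j\geq1$, we can create a switch and boundedly many links with the following properties. Two of the arcs that the tiles contribute to the $j$-graph form a crossing: they are $x\to y$, $x'\to y'$ in one state and $x\to y'$, $x'\to y$ in the other. For each $i\geq1$, all other arcs that the tiles contribute to the $i$-graph combine with the $i$-links into paths whose ends and vertex sets do not depend on the state.
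\end{lemma}

\begin{proof}
Let $\lambda_0$ be the role $x_1+c_jx_0$. Choose tiles $w,w'$ with $\lambda_0(w)=\lambda_0(w')$ whose $2r-1$ values are fresh. By Lemma \ref{cube}, choose in turn two cubes $Q,Q'$ at $w,w'$ with fresh new values. In $Q-Q'$, the tiles $w$ and $w'$ cancel. The remaining positive and negative tiles form two tilings of one set of items. This is the switch.

Fix $i$ and one of the three arcs of a tile. In the $i$-graph, its tail and head are given by roles $\mu$ and $\mu'$, and $\mu\neq\lambda_0$. Regard each tile as an undirected edge between its $\mu$-value and its $\mu'$-value. Each cube then becomes a disjoint union of $2^{r-2}$ quadrilaterals.

If $\mu'\neq\lambda_0$, then $w$ and $w'$ lie in different quadrilaterals. Cancelling them leaves two hexagons and $2^{r-1}-4$ quadrilaterals. If $\mu'=\lambda_0$, then $w$ and $w'$ are adjacent edges of one quadrilateral in each cube. Cancelling them merges these two into a single quadrilateral, which leaves $2^{r-1}-1$ quadrilaterals. So over all three arcs, the number of quadrilaterals is odd exactly when $i=j$. For $i=j$, set one aside as the crossing.

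Divide the other polygons into groups, each consisting of one hexagon or two quadrilaterals. In a group, the two states give bijections $\beta,\beta'$ from the tails to the heads, and $\omega=\beta^{-1}\beta'$ is a $3$-cycle or a double transposition. Choose a cyclic permutation $\zeta$ of the tails such that $\zeta\omega$ is also cyclic: take $\zeta=\omega$ in the first case, and a $4$-cycle with $\zeta^2=\omega$ in the second. For all tails $x$ except one, $x_*$ say, create an $i$-link of length $3$ from $\beta(x)$ to $\zeta(x)$. In the two states, the tails follow each other according to $\zeta$ and $\zeta\omega$ respectively. So in either state, the group forms a single path from $\zeta(x_*)$ to $\beta(x_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m$ be the least power of $2$ that is at least $|X\cup A|+2\lceil\rho q\rceil$. For each $j\geq1$, create the following in the $j$-graph.
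\begin{enumerate}
\item[(a)] A Bene\v s network of width $m$. Its crossings come from Lemma \ref{switch}, and its wires between layers are $j$-links of length $3$. Every route from an input to an output has the same number $L=O(\log q)$ of arcs.
\item[(b)] For each $(j,u)\in X\cup A$, a $j$-link of length $3$ from $u$ to an input. For each $(0,u)$ or $(*,u)$ in $X\cup A$, a $j$-link of length $3$ from an output to $u$.
\item[(c)] $\lceil\rho q\rceil$ $j$-links of length $3$, and as many of length $4$, from outputs to inputs.
\item[(d)] For each cycle of $\gamma_j$ of length $k$ with $3\leq k<T^2$, a closed $j$-link of length $k$ at a fresh value.
\end{enumerate}
The inputs and outputs in (b) and (c) are taken to be distinct. The links in (d) have at most $\rho q$ arcs in total. So we label only $\tO(\rho q)=o(q)$ nodes, and we can apply Lemma \ref{prepare}. There are no further fixed points or $2$-cycles, so only the first paragraph of its proof adds arcs to the $j$-graphs.

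By our choice of values, the head of an arc of the $j$-graph can now be the tail of an arc only if it lies on a $j$-link. Hence, if we remove the network and the cycles (d), the $j$-graph consists of paths of bounded length, whose ends and lengths do not depend on any switch. Each $u\in V_j$ is the start of such a path, possibly of length $0$. If this path ends in $V_0\cup V_-$, let $\tau_j(u)$ be its end. Extend $\tau_j$ to a bijection $V_j\to V_0\cup V_-$, and apply Proposition \ref{complete}. All $f_j$ are now permutations.

Consider a walk in the $j$-graph that avoids the arcs of the network and of the cycles (d). By (b) and Proposition \ref{complete}(2), each late arc is followed by a link into the network or preceded by a link out of it. So late arcs occur only among the first four and the last four arcs of the walk. By Proposition \ref{complete}(1), the rest of the walk has fewer than $T$ early arcs. So the walk has length $O(T)$. In particular, it cannot go around a cycle. Thus the $j$-graph consists of the cycles (d), the network, and $m$ \emph{return paths} of length $O(T)$ from outputs to inputs.

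Define the \emph{weight} of a return path to be its length plus $L$. All weights are at most $CT$ for some integer constant $C$. By Theorem \ref{Benes}, for any partition of the return paths into classes, we can set the network so that each class forms one cycle, whose length is the total weight of the class. Let $\ell_1,\ldots,\ell_k$ be the cycle lengths of $\gamma_j$ that are at least $T^2$. Their sum is the total weight of all return paths. It remains to find a partition with class weights $\ell_1,\ldots,\ell_k$.

Put $R=(C+1)T$. For each $i\leq k$, set aside a kit of $R$ paths of weight $L+3$ and $R$ paths of weight $L+4$ from (c). This is possible as $kR\leq\rho q$. A kit has weight at most $T^2/2$. All other return paths form a pool.

We treat $i=1,\ldots,k-1$ in turn. The pool has weight at least $\sum_{h\geq i}(\ell_h-T^2/2)\geq\ell_i$. Take paths from it until the weight still missing from $\ell_i$ is less than $R$. The missing weight is then at least $T\geq(L+3)^2$. So it is a sum of at most $R$ terms $L+3$ and $L+4$, and the $i$th kit supplies it. Put the rest of that kit into the pool. At the end, the remaining paths have total weight $\ell_k$.

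So some setting of the $j$th network gives $\CT(f_j)=\gamma_j$. By Lemma \ref{switch}, it does not change the ends or lengths of the return paths in the other $i$-graphs. Hence the $n$ networks can be set independently.
\end{proof}

\section{Proofs of Theorem \ref{T3} and Corollary \ref{C1}}\label{S7}

Let $C$ be the index $d$ subgroup of $\F^*$, with cosets $C_0,\ldots,C_{d-1}$. A first-order cyclotomic permutation with multiplier $b_i$ on $C_i$ induces a permutation $\psi$ of the coset indices. For a cycle $\zeta$ of $\psi$, the product $\prod_{i\in\zeta}b_i$ lies in $C$. If it has order $e_\zeta$, then all cycles on $\bigcup_{i\in\zeta}C_i$ have length $|\zeta|e_\zeta$; see \cite[Lemma 2.2]{BW}. So $\psi$ and the $e_\zeta$ determine the cycle type.

\begin{proof}[Proof of Theorem \ref{T3}]
(1) For $j=0,\ldots,n$, take an index $d$ permutation of type $\gamma_j$, with data $b_{j,i}$, $\psi_j$ and $e_{j,\zeta}$. We choose the multipliers $a_0,\ldots,a_{d-1}$ of $f$ in turn. For each $j$, with $\zeta$ the cycle of $\psi_j$ containing $i$, we require:
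\begin{itemize}
\item if $i\neq\max\zeta$, then $(a_i+c_j)/b_{j,i}$ has order $(q-1)/d$;
\item if $i=\max\zeta$, then $\prod_{h\in\zeta}(a_h+c_j)$ has order $e_{j,\zeta}$.
\end{itemize}
This prescribes the orders of $n+1$ pairwise coprime linear polynomials in $a_i$, and the $j$th order is at least $L_j/d$. Since $\phi(e)\geq eq^{-o(1)}$ for $e<q$, the main term in Theorem \ref{Carlitz} is at least $q^{1/2+\epsilon-o(1)}$. So $a_i$ exists. In both cases $a_i+c_j\in b_{j,i}C$. Hence $f_j$ is a permutation with coset permutation $\psi_j$ and orders $e_{j,\zeta}$.

(2) Let $q=s^2$. Elements of order $s-1$ or $s+1$ are squares in $\F$. Using one of each as multipliers gives an index $2$ cyclotomic type with cycle lengths $s-1$ and $s+1$ on $\F^*$. Any index $2$ permutation $f$ of this type fixes both cosets, and so has multipliers $a$ and $b$ of orders $s-1$ and $s+1$.

Now $a+1$ lies in $\mathbb F_s$, so it is zero or a square in $\F$. From $b^s=b^{-1}$ we get $(b+1)^{s-1}=b^{-1}$, and thus
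\[
(b+1)^{(q-1)/2}=b^{-(s+1)/2}=-1.
\]
So $b+1$ is a nonsquare. Therefore $f+\id$ either vanishes on a coset or maps both cosets to the same one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(1) Sufficiency follows from Theorem \ref{T1}. For necessity, choose $\vec c$ to contain $1$ and $-1$.

(2) Let $\gamma$ be compatible. Each cycle length of $\gamma$ on $\F^*$ covers a multiple of $(q-1)/d$ points. So Theorem \ref{T1} applies unless all cycles have length at most $2$, which we now assume. If some $c_j$ equals $-1$, then $\gamma$ has one fixed point, no $c_j$ equals $1$, and $f=-\id$ works. Otherwise, if $\gamma$ has no $2$-cycles, $f=\id$ works. So assume that no $c_j$ equals $\pm1$.

The number of moved points is even and has the form $b(q-1)/d$. Put $d'=d$ if $b$ is even, and $d'=2d$ otherwise. Then $d'$ divides $q-1$, and the number of moved points equals the size of a union of an even number of cosets of the index $d'$ subgroup $C'$. Choose that many cosets, pair them up, and let $f$ be the identity elsewhere.

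Consider a pair $uC'$, $\kappa uC'$. By Theorem \ref{Carlitz}, there is a $t\in\kappa C'$ such that
\[
\frac{t+c}{1+c}\in C'\qquad\text{and}\qquad\frac{t+c^{-1}}{1+c^{-1}}\in\kappa C'
\]
for one representative $c$ of each of the sets $\{c_j,c_j^{-1}\}$. Let $f$ swap $x$ and $tx$ for all $x\in uC'$. Then $f_j/(1+c_j)$ maps $x$ to $x(t+c_j)/(1+c_j)$ and maps $tx$ to $x(t+c_j^{-1})/(1+c_j^{-1})$. So it permutes the union of the two cosets. It fixes all points outside the chosen cosets, and hence $f_j$ is a permutation.
\end{proof}

\section{Concluding remarks}\label{S8}

The hypothesis on the cycles of length at least $3$ cannot simply be deleted from Theorem \ref{T1}. Let $f$ be a single $3$-cycle $(x,y,z)$, and suppose that $f+c\id$ is a permutation, where $c\neq0,-1$. Then $(f+c\id)/(1+c)$ permutes $\{x,y,z\}$. This forces $y-z=c(z-x)$ and its two cyclic shifts, so $c^3=1$. Thus the answer for such cycle types depends on algebraic properties of $\vec c$, and we have not determined it in general.

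\begin{question}
For given $\vec c$, which cycle types with only $o(q)$ points on cycles of length at least $3$ are $\vec c$-realizable?
\end{question}

We do not claim that the bound on the number of cycles in Theorem \ref{T2} is optimal. Our proof routes the long cycles through a network of logarithmic depth, so it cannot produce a linear number of cycles in a translate.

\begin{question}
Does Theorem \ref{T2} hold with $\delta q$ in place of $q/(\log q)^B$, for some $\delta=\delta(n)>0$?
\end{question}

\end{document}
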